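# Gauge rings are the semihereditary orders, and gauges are determined by their graded algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Wadsworth proved that, in a defectless central simple algebra, the rings of minimal gauges are the Gräter rings. We determine the rings of all gauges on all semisimple algebras: they are exactly the semihereditary orders. Replacing the norm axiom by integrality changes nothing in the defectless case, and it lets us remove the defect hypothesis from this result and from theirs. We also classify all gauges on a central simple algebra up to conjugacy, over an arbitrary valued field.

## 1. Introduction

### Definitions

Let $(F,v)$ be a valued field of arbitrary rank, with valuation ring $V$, maximal ideal $\mathfrak m$, value group $\Gamma_v$ and Henselization $(F_h,V_h)$. Let $A$ be a finite-dimensional semisimple $F$-algebra, and put $A_h=A\otimes_FF_h$. The valuation $v$ extends uniquely to each division algebra $D$ in the Wedderburn decomposition of $A_h$. It is *defectless in $A$* if $[D:F_h]=[\bar D:\bar F]\,|\Gamma_D:\Gamma_v|$ for all these $D$.

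A *$V$-order* is a subring $R\supseteq V$ of $A$, integral over $V$, with $RF=A$. It is *semihereditary* (resp. *Bézout*) if its finitely generated one-sided ideals are projective (resp. principal).

Throughout, $\Gamma$ denotes a divisible ordered abelian group containing $\Gamma_v$ as a cofinal subgroup. A *value function* is a map $\alpha:A\to\Gamma\cup\{\infty\}$, infinite exactly at $0$, such that $\alpha(1)=0$ and
$$\alpha(x+y)\ge\min(\alpha(x),\alpha(y)),\quad \alpha(xy)\ge\alpha(x)+\alpha(y),\quad \alpha(cx)=v(c)+\alpha(x)\ \ (c\in F).$$
Put $R_\alpha=A_{\ge0}$ and $\operatorname{gr}_\alpha A=\bigoplus_\gamma A_{\ge\gamma}/A_{>\gamma}$. One always has $\dim_{\operatorname{gr}F}\operatorname{gr}_\alpha A\le\dim_FA$.

Suppose $\operatorname{gr}_\alpha A$ is semisimple, that is, it has no nonzero nilpotent homogeneous ideal. Then:

* $\alpha$ is a *gauge* [TW1] if the two dimensions are equal;
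* we call $\alpha$ a **weak gauge** if $R_\alpha$ is integral over $V$.

Let $\omega(\alpha)$ be the number of simple components of $A_{\ge0}/A_{>0}$. By (1) below, the cofinality convention excludes only those $\alpha$ for which $R_\alpha F\ne A$.

### Previous results

Morandi [M2] described the Dubrovin valuation rings that are integral over their centres by value functions. For complete discrete valuations, the relation between norms and hereditary orders is classical [BT]. Over Henselian fields, Tignol and Wadsworth described all gauges [TW1, Th. 3.1], and Kauta [K] described the semihereditary orders.

Over general valued fields, the best result I know is that of Ferreira and Wadsworth [FW, Ths. 3.5, 3.9, 3.11]. Let $A$ be central simple with $v$ defectless in $A$, and let $\xi$ be Gräter's extension number. Then every gauge satisfies $\omega(\alpha)\ge\xi$, and the rings of the gauges with $\omega(\alpha)=\xi$ are exactly the Gräter rings with centre $V$. Here a *Gräter ring* is an intersection of finitely many Dubrovin valuation rings with the Intersection Property that is integral over its centre. It is also known that gauges exist exactly when $v$ is defectless in $A$ ([FW, Th. 4.3], [TW2]).

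### New results

**Theorem A.** *Let $(F,v)$ be any valued field and $A$ any semisimple $F$-algebra.*

1. *A subring of $A$ is a semihereditary $V$-order if and only if it equals $R_\alpha$ for a weak gauge $\alpha$ with values in some $\Gamma$.*
2. *Every gauge is a weak gauge. A weak gauge is a gauge if and only if $v$ is defectless in $A$.*

*In particular, if $v$ is defectless in $A$, the gauge rings are exactly the semihereditary $V$-orders.*

To state the classification, fix $\Gamma$. For a prime $P$ of $V$, let $\Delta_P$ be the convex hull of $v(V_P^\times)$ in $\Gamma$, and let $v_P$ be $v$ modulo $\Delta_P$. Let $F_P$ be the Henselization of $(F,v_P)$, and put $A_P=A\otimes_FF_P$.

For $A$ central simple, write $A_P=M_{n_P}(D_P)$ with $D_P$ a division algebra, and put $G_P=v_P(D_P^\times)\subseteq\Gamma/\Delta_P$. Call a finitely supported probability measure $\mu$ on $\Gamma/\Gamma_v$ **admissible** if, for every $P$, its image $\mu_P$ on $(\Gamma/\Delta_P)/\Gamma_{v_P}$ has the form
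$$\mu_P=\frac1{n_P}\sum_{i=1}^{n_P}u(\lambda_i+G_P).\tag{$*_P$}$$
Here $u(\cdot)$ is the uniform measure on the finite image of a coset.

We shall see that $\operatorname{gr}_\alpha A$ is graded simple for every weak gauge $\alpha$ on such an $A$. It therefore has a simple graded left module $\mathsf N$, unique up to a shift of degrees. The **type** of $\alpha$ is the measure
$$\mu_\alpha(\gamma+\Gamma_v)=\dim_{\bar F}\mathsf N_\gamma\big/\dim_{\operatorname{gr}F}\mathsf N,$$
defined up to translation.

**Theorem B.** *Let $A$ be central simple. The type gives a bijection from the $A^\times$-conjugacy classes of $\Gamma$-valued weak gauges onto the admissible measures modulo translation. In particular, two gauges or weak gauges are conjugate if and only if their graded $\operatorname{gr}F$-algebras are isomorphic.*

For semisimple $A$, let $\xi$ be the sum of the extension numbers over all simple factors of $A$ and all extensions of $V$ to their centres, as in [FW, §4].

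**Theorem C.** *Every weak gauge on a semisimple algebra satisfies $\omega(\alpha)\ge\xi$, with equality if and only if $R_\alpha$ is Bézout. If $A$ is central simple, then, with no hypothesis on the defect:*

1. *The Gräter rings with centre $V$ are exactly the rings of the weak gauges with $\omega(\alpha)=\xi$. One can take $\Gamma=\Gamma_v\otimes\mathbb Q$.*
2. *If $v$ is nontrivial then, as $\Gamma$ and $\alpha$ vary, $\omega(\alpha)$ takes exactly the values $\xi,\xi+1,\dots,n_{\mathfrak m}$.*

The Ferreira–Wadsworth theorem is the defectless central simple case of Theorem C, without part 2.

### Quoted results

Besides standard facts on valued fields [EP], Henselian rings [R] and flat modules [L, §4], we use the following.

**(Q1)** Graded Wedderburn theory [HW, §1]. If $\operatorname{gr}_\alpha A$ is semisimple, then its degree-zero part is semisimple, and its graded one-sided ideals are generated by idempotents of degree zero. Semisimplicity is equivalent to graded regularity:
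$$\text{for each }a\ne0\text{ there is }b\text{ with }\alpha(b)=-\alpha(a)\text{ and }\alpha(aba-a)>\alpha(a).\tag1$$

**(Q2)** [M1, Th. 2]. If a central division algebra remains a division algebra over the Henselization of its centre, then the resulting extension of valued division algebras is immediate.

**(Q3)** [G1], [G2], [MMU]. In a central simple algebra, every finite intersection of valuation rings of the centre is the centre of a Gräter ring, and Gräter rings are Bézout orders. The Bézout $V$-orders of a central simple $F$-algebra are exactly the Gräter rings with centre $V$. They are all conjugate and have $\xi$ maximal ideals.

**(Q4)** [TW1, Cor. 1.26]. A gauge on $A$ extends to a gauge on $A_h$.

Our inductions follow Wadsworth's idea of jump primes [W], which is also used in [FW]. The main new tools are the extension and descent results of §4.

## 2. Semihereditary orders and the Henselian case

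**Lemma 1.** *For a subring $R\supseteq V$ with $RF=A$, the following are equivalent.*

1. *$R$ is right semihereditary.*
2. *Every right ideal of $R$ is flat.*
3. *For all $N$, every right $A$-submodule of $A^N$ is the image of an idempotent of $M_N(R)$.*

*These conditions are left-right symmetric and pass to overrings in $A$. They imply that $R$ contains a complete set of primitive orthogonal idempotents of $A$. They hold if $R$ is Bézout.*

*Proof.* The implication 1 ⇒ 2 follows by taking direct limits. Condition 2 says that $R$ has weak global dimension at most one. Hence it is symmetric, and it implies that submodules of flat modules are flat.

Assume 2, and let $U\subseteq A^N$ be a submodule. Put $K=U\cap R^N$. Then $R^N/K$ embeds in $A^N/U$, hence in the flat module $A^N$, so it is flat. By Villamayor's criterion, some homomorphism $R^N\to K$ fixes a given finite subset of $K$ spanning $U$ over $F$. This homomorphism is an idempotent matrix with image $U$, which proves 3.

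If 3 holds, the kernel of every homomorphism $R^N\to R$ is a direct summand, which gives 1. Clearly 3 passes to overrings.

Suppose an idempotent $e\in R$ is not primitive in $A$. By 3 there is an idempotent $f\in R$ with $0\ne fA\subsetneq eA$. Then $e=fe+(e-fe)$ is a nontrivial orthogonal decomposition in $R$. Repeating this gives the primitive idempotents.

Finally, let $R$ be Bézout and $I$ a finitely generated right ideal. Choose $a\in R$ with $A=IA\oplus aA$. Then $I\oplus aR=bR$ with $b\in A^\times$, so $I$ is projective. ∎

For any value function we have
$$1+A_{>0}\subseteq R_\alpha^\times.\tag2$$
Indeed, multiplication by an element of $1+A_{>0}$ preserves $\alpha$, and is therefore bijective on $A$.

**Lemma 2.** *If $\alpha$ is a weak gauge, then $R_\alpha$ is a semihereditary $V$-order and $J(R_\alpha)=A_{>0}$.*

*Proof.* Cofinality gives $R_\alpha F=A$. The description of the radical follows from (2) and (Q1).

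Extend $\alpha$ to $M_N(A)$ by taking the minimum over the entries. The graded algebra is $M_N(\operatorname{gr}_\alpha A)$, which is semisimple. Let $I$ be a nonzero right ideal of $M_N(A)$. Choose $e\in I$ of value zero whose class is an idempotent generating $\operatorname{gr}I$.

Then $\alpha(ex)=\alpha(x)$ for all $x\in I$, so $x\mapsto ex$ is a bijection of $I$. Take $f\in I$ with $ef=e$. Then $\alpha(f)=0$. For $x\in I$ we have $efx=ex$, hence $fx=x$. Thus $f\in M_N(R_\alpha)$ is an idempotent generating $I$, and condition 3 of Lemma 1 holds. ∎

**Lemma 3.** *The ring of any value function on $A_h$ is integral over $V_h$. Its intersection with $A$ is integral over $V$.*

*Proof.* Suppose $x$ has value $\ge0$ and is not integral. Its minimal polynomial has a monic irreducible factor $p\notin V_h[T]$. Since $F_h$ is Henselian, all roots of $p$ have the same negative value. Hence $p(x)/p(0)-1$ has positive value. By (2), $p(x)$ is invertible, which is absurd. For the second statement, use the characteristic polynomial and $V_h\cap F=V$. ∎

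A **frame** is a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents of $A_h$. Let $O_j$ be the valuation ring of the division algebra $e_jA_he_j$. A nonzero $x\in e_iA_he_j$ has an inverse $x^{-1}\in e_jA_he_i$, with $xx^{-1}=e_i$ and $x^{-1}x=e_j$.

For a $V$-submodule $L\subseteq A$, faithful flatness gives $LV_h=L\otimes_VV_h$ and $LV_h\cap A=L$. For a subring $R$ we write $R_h=RV_h$.

For central simple algebras, the next lemma is essentially Kauta's [K]. For gauges, Lemma 5 is essentially [TW1, Th. 3.1]. We prove both in the generality needed here.

**Lemma 4.** *Let $R$ be a semihereditary $V$-order.*

1. *For every field $F\subseteq E\subseteq F_h$, with $V_E=V_h\cap E$, the ring $RV_E$ is a semihereditary $V_E$-order. In particular, $R_h$ contains a frame.*
2. *For every frame in $R_h$ we have $e_jR_he_j=O_j$. If $0\ne x\in e_iA_he_j$, then $x\in R_h$ or $x^{-1}\in R_h$.*

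*Proof.* 1. For integrality we use the idea behind Amitsur's determinant formula. Let $x\in RV_E$ and $N\ge1$. Correcting the coefficients of $T,T^2,\dots$ successively, write $1+Tx$ modulo $T^N$ as a product of factors $1+T^jtr$, with $j\ge1$, $t\in V_E$ and $r\in R$. In the regular representation, each factor has determinant in $V_E[T]$. Thus $\det(1+Tx)\in V_E[T]$, and $x$ is integral.

A right ideal $I$ of $R_h$ is flat over $R$, being a submodule of a flat module. For a left $R_h$-module $M$ we have
$$I\otimes_{R_h}M=(I\otimes_RM)\otimes_{V_h\otimes_VV_h}V_h .$$
Since $V_h$ is a filtered colimit of étale $V$-algebras, it is flat over $V_h\otimes_VV_h$. So this functor of $M$ is exact, and $R_h$ is semihereditary. Flatness of right ideals descends to $RV_E$ along the faithfully flat map $V_E\to V_h$.

2. By integrality, $O=e_jR_he_j$ lies in $O_j$. If $o\in O$ is a unit of $O_j$, then $o^{-1}$ is integral, so $o^{-1}\in V_h[o]\subseteq O$. Hence $O$ is local.

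By Lemma 1, the submodule of $A_h^2$ generated by $\binom{e_j}{x}$ is the image of an idempotent $\binom{e_j}{x}(y\ \ z)\in M_2(R_h)$, with $y,z\in e_jA_h$. Thus $y,z,xy,xz\in R_h$ and $ye_j+zx=e_j$. One of $ye_j$ and $zx$ is therefore a unit of $O$. In the first case $x=(xye_j)(ye_j)^{-1}\in R_h$. In the second case $x^{-1}=(zx)^{-1}ze_i\in R_h$.

Taking $i=j$ and $x\in O_j$ now gives $O=O_j$. ∎

Given a frame, write $A_h=\prod M_r(D)$ using matrix units $E_{ij}$ with $E_{ii}=e_i$. The **diagonal function** with *parameters* $\gamma_i\in\Gamma$ is
$$\varphi\Big(\sum d_{ij}E_{ij}\Big)=\min_{i,j}\big(v(d_{ij})+\gamma_i-\gamma_j\big),\tag3$$
where $i$ and $j$ belong to the same simple factor. Its graded algebra is $\prod M_r(\operatorname{gr}D)$ with shifted gradings. By Lemma 3, it is a weak gauge.

**Lemma 5.** *A weak gauge $\varphi$ on $A_h$ is diagonal for every frame in $R_\varphi$ and every choice of matrix units for that frame.*

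*Proof.* Since $\varphi(e_i)\ge0$, we have $\varphi(x)=\min\varphi(e_ixe_j)$.

Let $0\ne a\in e_iA_he_j$. By (1) there is $b\in e_jA_he_i$ with $\varphi(b)\ge-\varphi(a)$ and $\varphi(a(ba-e_j))>\varphi(a)$. So $ba-e_j$ is a nonunit of $e_jR_\varphi e_j$, which equals $O_j$ by Lemmas 2 and 4. Hence $ba$ is a unit of $O_j$, and $\varphi(a^{-1})\ge-\varphi(a)$. It follows that
$$\varphi(ay)=\varphi(a)+\varphi(y)\qquad(y\in e_jA_h).$$
In particular $\varphi$ is a valuation on each $e_jA_he_j$, so it equals $v$ there. In each simple factor fix an index $i_0$. Then (3) holds with $\gamma_i=\varphi(E_{ii_0})$. ∎

## 3. Coarsening and approximation

Extend $V$ to a valuation ring $V_s$ of a separable closure of $F$. Realize $F_P$ as the fixed field of the stabilizer of $V_PV_s$. Then $F_0=F$ and $F_{\mathfrak m}=F_h$, and $F_P\subseteq F_Q$ when $P\subseteq Q$. If $P$ is a union of primes $Q$, its stabilizer is the intersection of theirs, so $F_P=\bigcup F_Q$.

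When a prime $P$ is fixed, we write $w=v_P$, $W=V_P$ and $\Delta=\Delta_P$, and $\varepsilon:\Gamma\to\Gamma/\Delta$ is the projection.

If $\alpha$ is a weak gauge, its *coarsening* $\beta=\varepsilon\alpha$ is a weak gauge for $w$. Its ring is $R_\alpha W$, which is integral over $W$. Also, (1) gives $\beta(aba)=2\beta(a)+\beta(b)$, which excludes nonzero nilpotent homogeneous ideals in $\operatorname{gr}_\beta A$.

**Lemma 6.** *Let $k\subseteq k'$ be the residue fields of $w$ on $F_P\subseteq F_h$. A weak $w$-gauge $\beta$ on a semisimple $F_P$-algebra $C$ extends to a weak $w$-gauge $\beta'$ on $C'=C\otimes_{F_P}F_h$, with*
$$C'_{\ge\lambda}=C_{\ge\lambda}V_h,\qquad \operatorname{gr}_{\beta'}C'=\operatorname{gr}_\beta C\otimes_kk'.$$

*Proof.* The inertia group of $V_PV_s$ stabilizes $V_s$, so $F_h/F_P$ is unramified for $w$. Let $E/F_P$ be a finite subextension, with $w$-valuation ring $W_E$ and residue field $k_E$. Lift a $k$-basis of $k_E$ to elements $t_\nu\in W_E$. These form a basis of $W_E$ over the $w$-valuation ring of $F_P$.

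Put $\beta'(\sum a_\nu t_\nu)=\min\beta(a_\nu)$. The filtration of this function is $C_{\ge\lambda}W_E$, so it is a value function independent of the basis. Its graded algebra is $\operatorname{gr}_\beta C\otimes_kk_E$. This is semisimple because $k_E/k$ is separable: over a Galois closure, the largest nilpotent homogeneous ideal is Galois-stable, so it descends and is zero.

Now take the union over $E$. Condition (1) is preserved, and Lemma 3 for the Henselian field $(F_h,w)$ gives integrality. ∎

Let $n_P$ be the length of $A_P$ as a right module over itself, and put $n=n_{\mathfrak m}$. For nontrivial $v$, define the **critical prime** $P$ to be the union of $0$ and all primes $Q$ with $n_Q<n$. By the union property of the fields $F_Q$, either $P=0$ or $n_P<n$. Thus
$$P\ne\mathfrak m,\qquad n_Q=n\ \text{ for all }Q\supsetneq P.$$
Repeating the construction with $v_P$ gives a finite **critical chain** $\mathfrak m\supsetneq P\supsetneq\dots\supsetneq0$. All inductions on valuations below are on the length of this chain. In the base case $v$ is trivial, $\Gamma=0$, and the assertions are immediate.

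A **block order** is a subring $B=\bigoplus B_s$, where $1=\sum f_s$ is a decomposition into orthogonal idempotents of $A$ and $B_s$ is a semihereditary $V$-order in $f_sAf_s$.

**Lemma 7.** *Let $P$ be critical, $c\in\mathfrak m\setminus P$ and $Q=\sqrt{cV}$.*

1. *For every $V$-submodule $L\subseteq A$, we have $LV_h\cap A_Q\subseteq L+cLV_h$.*
2. *Given a frame lying in $A_Q$ and $x\in A_h$, there are $u_{ij}\in O_j$ with $v(u_{ij}-e_j)>0$ such that*
$$x'=\sum e_ixe_ju_{ij}\in A_Q.$$
3. *For a block order $B$, there is a frame in $B_h\cap A_Q$ with all $O_j\subseteq B_h$. If $L\subseteq A$ is a $B$-bimodule and $x\in LV_h$, then the element $x'$ formed with this frame satisfies $B_hx'B_h=B_hxB_h$ and $x'\in L+cLV_h$.*

*Proof.* 1. Put $E=F_Q$. Faithful flatness of $V_E\to V_h$ gives $LV_h\cap A_Q=LV_E$. So it suffices to prove $V_E\subseteq V+cV_h$.

Let $T\supseteq V_E$ be the valuation ring of $v_Q$ on $E$. It is the Henselization of $V_Q$. The ring $V_Q/c^2V_Q$ has only one prime ideal, so it is Henselian. Henselization commutes with quotients, hence $T=V_Q+c^2T$.

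Write $t\in V_E$ as $s+c^2z$, with $s\in V_Q$ and $z\in T$. Then $cz$ lies in the maximal ideal of $T$, hence in $V_h$. Therefore $s\in V_h\cap F=V$ and $t\in V+cV_h$.

2. If $e_iA_he_j\ne0$, choose $0\ne z\in e_iA_Qe_j$ and write $e_ixe_j=zd$ with $d\in e_jA_he_j$. The division algebra $e_jA_he_j=e_jA_Qe_j\otimes_{F_Q}F_h$ is obtained by Henselizing the centre of $e_jA_Qe_j$. By (Q2), $du\in e_jA_Qe_j$ for some $u$ with $v(u-e_j)>0$. Take $u_{ij}=u$.

3. Applying Lemmas 1 and 4 to each block, we find a complete set of primitive orthogonal idempotents of $A_Q$ in $BV_E$. Since $Q\supsetneq P$, there are $n$ of them, so they form a frame. Lemma 4 gives $O_j\subseteq B_h$. The $u_{ij}$ are units of $O_j$, so $x$ and $x'$ generate the same $B_h$-bimodule. In particular $x'\in LV_h\cap A_Q$, and part 1 applies. ∎

## 4. Extension and descent

Say that a value function $\varphi$ on $A_h$, for $v$ or for some $v_P$, is **defined over $F$** if
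$$\{\varphi\ge\gamma\}=(A\cap\{\varphi\ge\gamma\})V_h\quad\text{for all }\gamma.$$
Such a function is determined by its restriction to $A$. Its coarsenings are again defined over $F$.

**Proposition 8 (extension).**

1. *Every weak gauge $\alpha$ on $A$ extends to a weak gauge $\alpha_h$ on $A_h$ that is defined over $F$. Moreover $\operatorname{gr}_\alpha A=\operatorname{gr}_{\alpha_h}A_h$.*
2. *Let $\varphi$ be a weak gauge on $A_h$. Suppose that for every $x\ne0$ there is $a\in A$ with $\varphi(x-a)>\varphi(x)$. Then $\alpha=\varphi|_A$ is a weak gauge and $\varphi=\alpha_h$.*

Part 1 for $w$, followed by Lemma 6, extends any weak $w$-gauge $\beta$ on $A$ to a weak $w$-gauge on $A_h$ defined over $F$. We again denote this extension by $\beta'$.

*Proof.* 1. Put $R=R_\alpha$ and $M_\gamma=A_{\ge\gamma}V_h$. These are $R_h$-bimodules, with $M_\gamma M_{\gamma'}\subseteq M_{\gamma+\gamma'}$ and $M_\gamma\cap A=A_{\ge\gamma}$.

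It suffices to show that $U(x)=\{\gamma:x\in M_\gamma\}$ has a maximum for every $x\ne0$. That maximum defines a value function $\alpha_h$ extending $\alpha$. The equality $V_h=V+\mathfrak mV_h$ then shows that the graded algebras agree.

Choose a frame in $R_h$. Since $U(x)=\bigcap U(e_ixe_j)$, we may assume $x\in e_iA_he_j$. Let $P$ be critical and $\beta=\varepsilon\alpha$. By induction $\beta'$ exists. Its ring contains $R_h$, so Lemma 5 gives $\beta'(x^{-1})=-\beta'(x)$.

Since $\beta'$ is defined over $F$, there are $\gamma\in U(x)$ and $\gamma'\in U(x^{-1})$ with $\varepsilon(\gamma)\ge\beta'(x)$ and $\varepsilon(\gamma')\ge-\beta'(x)$. Choose $c_0\in\mathfrak m\setminus P$ with $\gamma+\gamma'+v(c_0)\ge0$, and put $c=c_0^2$. Then
$$x\notin M_{\gamma+v(c)}.$$
Otherwise $e_i=xx^{-1}\in M_{v(c_0)}=c_0R_h$, contradicting $e_iR_he_i=O_i$.

Apply Lemma 7(3) with $B=R$ and $L=A_{\ge\gamma}$. We obtain $x'=a+y$ with $U(x')=U(x)$, $a\in A$ and $y\in M_{\gamma+v(c)}$. Since $x'\notin M_{\gamma+v(c)}$, we have $\alpha(a)<\gamma+v(c)$. Therefore $\max U(x')=\alpha(a)$.

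2. The hypothesis says that $\operatorname{gr}_\alpha A=\operatorname{gr}_\varphi A_h$. With Lemma 3, this shows that $\alpha$ is a weak gauge. By construction $\alpha_h\le\varphi$. Given $x\ne0$, choose $a\in A$ with $\alpha_h(x-a)>\alpha_h(x)=\alpha(a)$. Then $\varphi(x-a)>\varphi(a)$, so $\varphi(x)=\alpha(a)=\alpha_h(x)$. ∎

**Proposition 9 (descent).** *Let $P$ be critical and $\varphi$ a weak gauge on $A_h$. Suppose that $\varepsilon\varphi$ is defined over $F$ and that $R_\varphi$ contains a block order $B$ of $A$. Then $\varphi=\alpha_h$ for a weak gauge $\alpha$ on $A$.*

*Proof.* Let $x\ne0$. Since $\varepsilon\varphi$ is defined over $F$, there is $\delta\in\Delta$ such that $x\in LV_h$, where
$$L=\{a\in A:\varphi(a)\ge\varphi(x)-\delta\}.$$
This is a $B$-bimodule. Choose $c\in\mathfrak m\setminus P$ with $v(c)>\delta$, and take $x'$ from Lemma 7(3).

By Lemma 5, $\varphi(u_{ij}-e_j)>0$, so $\varphi(x-x')>\varphi(x)$. Also $x'-a\in cLV_h$ for some $a\in L$, so $\varphi(x'-a)>\varphi(x)$. Now apply Proposition 8(2). ∎

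## 5. Proof of Theorem A

**Proposition 10 (refinement).** *Let $P$ be critical and $R$ a semihereditary $V$-order. Let $\beta$ be a weak $w$-gauge on $A$, with values in $\Gamma/\Delta$ and ring $RW$. After enlarging $\Gamma$ without changing $\Gamma/\Delta_P$, there is a weak gauge $\alpha$ with $R_\alpha=R$ and $\varepsilon\alpha=\beta$.*

*Proof.* The ring of $\beta'$ is $R_hW$. Choose a frame in $R_h$ and matrix units for it. By Lemma 5, $\beta'$ is diagonal, say with parameters $\lambda_i$. We construct lifts $\gamma_i$ of the $\lambda_i$ whose diagonal function has ring $R_h$. Proposition 9 with $B=R$ then finishes the proof, because $R_h\cap A=R$.

Work in one factor $M_r(D)$. Put $G=v(D^\times)$ and $X=\{1,\dots,r\}\times G$. Define
$$(i,g)\succeq(j,g')\iff dE_{ij}\in R_h\ \text{ for }d\in D\text{ with }v(d)=g-g'.$$
By Lemma 4(2), this is a well-defined total preorder. It is invariant under translation by $G$, and it is the usual order on each $\{i\}\times G$.

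Put $\lambda(i,g)=\lambda_i+\varepsilon(g)$. Since $\beta'$ has ring $R_hW$,
$$\lambda(p)\ge\lambda(q)\iff p+v(c)\succeq q\ \text{ for some }c\in V\setminus P.\tag4$$
We want $f(i,g)=\gamma_i+g$ to satisfy $\varepsilon f=\lambda$, and $f(p)\ge f(q)\iff p\succeq q$.

Suppose this has been achieved on $X'=\{1,\dots,i-1\}\times G$, and put $p=(i,0)$. By $G$-invariance, we need only choose $\gamma_i=f(p)$ so that it compares correctly with $f(X')$.

If $p$ is equivalent to some $q\in X'$, put $\gamma_i=f(q)$. Otherwise, consider
$$Y^-=\{f(q):q\in X',\ \lambda(q)=\lambda_i,\ q\prec p\},\qquad Y^+=\{f(q):q\in X',\ \lambda(q)=\lambda_i,\ q\succ p\}.$$
By (4), every lift of $\lambda_i$ compares correctly with the points having $\lambda(q)\ne\lambda_i$. Also by (4), the sets $Y^\pm$ are both empty or both nonempty. If they are empty, choose any lift.

If they are nonempty, we need $Y^-<\gamma_i<Y^+$. A $\mathbb Q$-linear splitting identifies $\Gamma$ with the lexicographic product $(\Gamma/\Delta)\times\Delta$. The required inequalities then concern only the second coordinate. Any finitely many of them have a solution in the divisible group $\Delta$. By compactness, they all have a solution in some divisible ordered extension of $\Delta$.

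Since both $Y^\pm$ are nonempty, this solution lies in the convex hull $\Delta'$ of $\Delta$. Replace $\Gamma$ by $(\Gamma/\Delta)\times\Delta'$. The subgroup $\Gamma_v$ is still cofinal, and the new $\Delta_P$ is $\Delta'$. This completes the construction. ∎

*Proof of Theorem A.* 1. One direction is Lemma 2. Conversely, let $R$ be a semihereditary $V$-order, and let $P$ be critical. Then $RW$ is a semihereditary $W$-order. By induction, $RW=R_\beta$ for a weak $w$-gauge $\beta$ with values in some group $\Lambda$.

Split $\Gamma_v\otimes\mathbb Q$ lexicographically as $(\Gamma_w\otimes\mathbb Q)\times\Delta$. Put $\Gamma=\Lambda\times\Delta$ and apply Proposition 10.

2. Gauges are weak gauges by (Q4) and Lemma 3. For a weak gauge, Proposition 8 and Lemma 5 give
$$\dim_{\operatorname{gr}F}\operatorname{gr}_\alpha A=\sum r^2[\bar D:\bar F]\,|\Gamma_D:\Gamma_v|,$$
summed over the factors $M_r(D)$ of $A_h$. This equals $\dim_FA$ exactly when $v$ is defectless in $A$. ∎

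**Remark.** Theorem A needs groups larger than $\Gamma_v\otimes\mathbb Q$. Let $\Gamma_v=\mathbb Q$ and $R=\left(\begin{smallmatrix}V&V\\ \mathfrak m&V\end{smallmatrix}\right)$. By Proposition 8 and Lemma 5, the gauges with ring $R$ are the diagonal ones for which $\gamma_1-\gamma_2$ is a positive infinitesimal.

## 6. Proof of Theorem B

Let $A$ be central simple. Write $A_h=M_n(D)$ and $G=v(D^\times)$. By Proposition 8 and Lemma 5, $\operatorname{gr}_\alpha A$ is $M_n(\operatorname{gr}D)$ with a shifted grading, so it is graded simple. If $\alpha_h$ has parameters $\gamma_i$, the module of columns gives
$$\mu_\alpha=\frac1n\sum_{i=1}^nu(\gamma_i+G).\tag5$$
Thus the type records the multiset of cosets $\gamma_i+G$, up to translation. Conjugate weak gauges clearly have the same type.

### Types are admissible

**Lemma 11.** *In Lemma 6, if $C$ is central simple, then $\beta$ and $\beta'$ have the same type.*

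*Proof.* Write $C=M_r(E)$ with $E$ a division algebra, and put $H=w(E^\times)$. Let $\mathsf C=\operatorname{gr}_\beta C$, which is $M_r(\operatorname{gr}E)$ with a shifted grading, and let $\mathsf C'=\mathsf C\otimes_kk'$. Let $\mathsf N'$ be a simple graded $\mathsf C'$-module.

The algebra $\mathsf C$ contains homogeneous units of every degree in $H$. Hence $\lambda\mapsto\dim_{k'}\mathsf N'_\lambda$ is $H$-periodic.

Let $e$ be a diagonal matrix unit of $\mathsf C$. Then $\mathsf Ce$ is simple, and $\mathsf C'e$ is a direct sum of shifts of $\mathsf N'$. The degrees occurring in $e\mathsf C'e=\operatorname{gr}E\otimes_kk'$ lie in $H$, so these shifts are congruent modulo $H$. All the summands therefore have the same dimension function. Since $\dim_{k'}(\mathsf C'e)_\lambda=\dim_k(\mathsf Ce)_\lambda$, the types agree. ∎

Let $P$ be any prime and $\beta=\varepsilon\alpha$. Then $\beta'=\varepsilon\alpha_h$, because both extend $\beta$ and are defined over $F$. This function has parameters $\varepsilon(\gamma_i)$. So (5) and Lemma 11 give
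$$(\mu_\alpha)_P=\mu_\beta\quad\text{up to translation}.\tag6$$
Formula (5) for $(A,w)$ shows that $\mu_\beta$ has the form $(*_P)$. Hence $\mu_\alpha$ is admissible.

### Existence

We prove more: **a measure $\mu$ satisfying $(*_P)$ for all $P$ in the critical chain is a type.**

Let $P$ be critical. By induction there is a weak $w$-gauge $\beta$ on $A$ of type $\mu_P$. Put $S=R_\beta$ and $\bar S=S/J(S)$.

*Step 1: there is a semihereditary $V$-order $R$ with $RW=S$.* Apply (Q3) to each simple factor of $\bar S$, using the integral closure of $V/P$ in its centre. With Lemma 1, this gives a semihereditary $V/P$-order $\bar R$ in $\bar S$. Let $R$ be its preimage in $S$. Then $RW=S$.

For $x\in R$, there is a monic $q\in V[T]$ with $q(x)\in J(S)$. The algebra $S/PS$ is finite-dimensional over $W/P$, so some power of $q(x)$ equals $pz$ with $p\in P$ and $z\in S$. Since $z$ is integral over $W$ and $pW\subseteq V$, the element $pz$ is integral over $V$. Hence so is $x$.

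A submodule $U\subseteq A^N$ is the image of an idempotent $e\in M_N(S)$. Choose $g\in M_N(R)$ whose residue is an idempotent with the same image as $\bar e$. Then $e+eg(1-e)$ is an idempotent with image $U$ and residue $\bar g$. It therefore lies in $M_N(R)$, and $R$ is semihereditary by Lemma 1.

*Step 2: changing the parameters.* Proposition 10 gives a weak gauge $\rho$ with ring $R$ and coarsening $\beta$, possibly with values in a larger group. Let $\rho_h$ have parameters $\gamma_i^0$. Write $\mu=\frac1n\sum u(\gamma_i+G)$ with $\gamma_i\in\Gamma$.

By (6), we may translate and renumber the $\gamma_i^0$, and change the $\gamma_i$ by elements of $G$, so that $\varepsilon(\gamma_i)=\varepsilon(\gamma_i^0)$ for all $i$. Put $\delta=2\max|\gamma_i-\gamma_i^0|$. Choose $c\in\mathfrak m\setminus P$ with $v(c)>2\delta$, and put $Q=\sqrt{cV}$.

Now choose a frame in $R_h\cap A_Q$, using Lemma 7(3). The type of $\rho$ does not depend on the frame. So, after renumbering and conjugating the matrix decomposition by a diagonal matrix, $\rho_h$ again has parameters $\gamma_i^0$. Let $\varphi$ be the diagonal function with parameters $\gamma_i$ for this decomposition. It has values in $\Gamma$, and $|\varphi-\rho_h|\le\delta$ on nonzero elements.

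Let $x\ne0$. Lemma 7(2) gives $x'\in A_Q$ with $\varphi(x-x')>\varphi(x)$. Lemma 7(1), applied to $L=\{a\in A:\rho(a)\ge\rho_h(x')\}$, gives $a\in A$ with $\rho_h(x'-a)\ge\rho_h(x')+v(c)$. Hence
$$\varphi(x'-a)\ge\varphi(x')+v(c)-2\delta>\varphi(x).$$
By Proposition 8(2), $\varphi|_A$ is a weak gauge of type $\mu$.

### Uniqueness

We use the familiar $2\times2$ matrix trick. A *link* between weak gauges $\alpha_1,\alpha_2$ on $A$ is a weak gauge on $M_2(A)$ that restricts to $\alpha_1$ and $\alpha_2$ on the two diagonal corners.

**Lemma 12.** *Any two $\Gamma$-valued weak gauges on $A$ have a $\Gamma$-valued link.*

*Proof.* The algebras $A$ and $M_2(A)$ have the same critical prime $P$. By induction, $\varepsilon\alpha_1$ and $\varepsilon\alpha_2$ have a link $\tau$. The restrictions of $\tau'$ to the diagonal corners of $M_2(A_h)$ are defined over $F$. Hence they equal $\varepsilon\alpha_{1,h}$ and $\varepsilon\alpha_{2,h}$.

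Combine frames in $(R_{\alpha_1})_h$ and $(R_{\alpha_2})_h$ into a frame of $M_2(A_h)$, and choose matrix units. Translate the parameters of $\alpha_{1,h}$, and separately those of $\alpha_{2,h}$, so that they lift the parameters of $\tau'$.

The diagonal function with these $2n$ parameters restricts to $\alpha_{1,h}$ and $\alpha_{2,h}$, and its coarsening is $\tau'$. Its ring contains the block order $R_{\alpha_1}\times R_{\alpha_2}$. By Proposition 9, it descends to a link. ∎

Now suppose $\alpha_1$ and $\alpha_2$ have the same type. Take a link $\sigma$, and let $\sigma_{st}$ be the restriction of $\sigma_h$ to the $(s,t)$ corner.

By (5), the two halves of the parameter list of $\sigma_h$ agree modulo $G$, up to a permutation and a translation. So there are $g\in\Gamma$ and $x\in A_h^\times$, monomial with respect to the matrix units, such that
$$\sigma_{12}(x)=g,\qquad\sigma_{21}(x^{-1})=-g.$$
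By Proposition 8(1), there are $a,b\in A$ with $\sigma_{12}(x-a)>g$ and $\sigma_{21}(x^{-1}-b)>-g$.

Then $\alpha_1(ab-1)>0$. By (2), $a$ is invertible and $a^{-1}=b(ab)^{-1}$ satisfies $\sigma_{21}(a^{-1})\ge-g$. Consequently, for all $z\in A$,
$$\alpha_1(aza^{-1})\ge\alpha_2(z),\qquad\alpha_2(a^{-1}za)\ge\alpha_1(z).$$
Thus $\alpha_2(z)=\alpha_1(aza^{-1})$. The type depends only on the graded algebra, so the last assertion of Theorem B follows too. ∎

**Example.** The quaternion algebra of [FW, §5] has $\Gamma_v=G=\mathbb Z^2$ and $n=2$. At the height-one prime it has $n_P=1$ and $G_P=\frac12\mathbb Z$. For $\Gamma=\mathbb Q^2$, the admissible measures are, up to translation, the uniform measures on $\{0,(\gamma,\frac12)\}$. So the conjugacy classes of gauges correspond to $\gamma\in[0,\frac12]\cap\mathbb Q$. The family constructed in [FW] contains every class except the two endpoints.

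## 7. Proof of Theorem C

First let $A$ be central simple. By (3) and (5),
$$R_\alpha/J(R_\alpha)\cong\prod_CM_{n\mu_\alpha(C)}(\bar D),\tag7$$
where $C$ runs over the $G$-cosets in the support of $\mu_\alpha$. So $\omega(\alpha)$ is the number of these cosets.

*Step 1: the least value of $\omega$.* Let $P$ be critical. Apply Lemma 11 to the valuation $w$ on $D_P$, noting that $D_P\otimes_{F_P}F_h=M_{n/n_P}(D)$. It shows that $u(G_P)$ is an average of $n/n_P$ uniform measures on cosets of $\varepsilon(G)$. Hence $\varepsilon(G)\subseteq G_P$, and the index $\ell$ divides $n/n_P$.

Define $m(v)=\ell\,m(w)$ recursively, with value $1$ for the trivial valuation. Then $m=m(v)$ divides $n$. We claim that, for every $\Gamma$, the least value of $\omega$ is $m$, and that any type attaining it is uniform on its support.

Let $\mu$ be a type. By (6) and induction, the support of $\mu_P$ contains at least $m(w)$ cosets of $G_P$, hence at least $m$ cosets of $\varepsilon(G)$. Each of these is the image of a $G$-coset in the support of $\mu$. This gives the lower bound. If equality holds, then $\mu_P$ is uniform and the map on cosets is bijective, so $\mu$ is uniform.

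Conversely, take a type for $w$ supported on $m(w)$ cosets of $G_P$. Choose one $G$-coset above each of its $m$ cosets of $\varepsilon(G)$. Since $m\mid n$, the uniform measure on their union satisfies $(*)$ along the critical chain. By §6 it is a type. This proves the claim.

*Step 2: if $\omega(\alpha)=m$, then $R=R_\alpha$ is Bézout.* Put $J=J(R)$. By Step 1 and (7), $R/J\cong M_{n/m}(\bar D)^m$.

Let $L$ be a finitely generated right ideal with $LF=A$. By Lemma 2, $L\cong eR^N$ for an idempotent $e\in M_N(R)$. Then $eM_N(A)e\cong\operatorname{End}_A(LF)\cong A$.

The entrywise minimum of $\alpha$ restricts to a weak gauge on $eM_N(A)e$. Indeed, its graded algebra is a corner of $M_N(\operatorname{gr}_\alpha A)$, and its ring is integral by Lemma 3 applied to $M_N(A_h)$. Its residue ring is
$$\operatorname{End}_{R/J}(L/LJ)\cong\prod_{s=1}^mM_{r_s}(\bar D),$$
where the $r_s\ge0$ are the multiplicities of the simple modules in $L/LJ$.

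This ring has at most $m$ nonzero factors. Step 1 and (7) therefore force $r_s=n/m$ for every $s$. Thus $L/LJ\cong R/J$, and $L$ is principal by Nakayama's lemma.

For an arbitrary finitely generated right ideal $I$, write $IA=fA$ with $f\in R$ idempotent. Then $I$ is a quotient of the principal ideal $I\oplus(1-f)R$, so it is principal. Left ideals are treated symmetrically.

*Step 3: the central simple case.* By Step 2 and (Q3), the ring of a weak gauge with $\omega=m$ is a Gräter ring. Hence $m=\xi$. By (Q3) again, every Bézout $V$-order is conjugate to the ring of the weak gauge obtained in Step 1 with $\Gamma=\Gamma_v\otimes\mathbb Q$. This proves the inequality, its equality case, and part 1.

For part 2, formula (7) gives $\omega\le n$. Let $v$ be nontrivial, and start from a type with $\omega=\xi$. Replace $\Gamma$ by the lexicographic product $\Gamma\times\mathbb Q$. The new factor lies in $\Delta_P$ for every $P\ne\mathfrak m$. So adding elements of it to the parameters in (5) preserves admissibility. In this way we can separate the $n$ parameters into any number of cosets from $\xi$ to $n$. Theorem B realizes each resulting measure.

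*Step 4: semisimple algebras.* By Lemma 1, $R=R_\alpha$ contains the central idempotents of $A$. So we may assume that $A$ is simple, with centre $K$. Let $T$ be the integral closure of $V$ in $K$, with maximal ideals $\mathfrak m_i$, and put $V_i=T_{\mathfrak m_i}$.

By (3), $\alpha|_K$ is a minimum of valuations extending $v$. Hence $T\subseteq R$ and $J(T)\subseteq J(R)$. Each $R_i=RV_i$ is a semihereditary $V_i$-order in the central simple $K$-algebra $A$. By Theorem A it is the ring of a weak gauge, so $\mathfrak m_iR_i\subseteq J(R_i)$. The Chinese remainder theorem gives $R/J(T)R=\prod R_i/\mathfrak m_iR_i$, and therefore
$$R/J(R)=\prod_iR_i/J(R_i).$$
By Step 3, $\omega(\alpha)\ge\xi$, with equality exactly when every $R_i$ is Bézout.

If $R$ is Bézout, so are its localizations $R_i$. Conversely, suppose that all the $R_i$ are Bézout, and let $I$ be a finitely generated right ideal of $R$. Then $I/IJ(R)=\prod_i IR_i/IJ(R_i)$ is cyclic, so $I$ is principal by Nakayama's lemma. The same argument applies on the left. ∎
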